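# The optimal rate in the nonlinear Trotter–Kato theorem: 3/5 in Hadamard spaces and 2/3 in Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bačák proved that, for convex functions on a Hadamard space, convergence of the resolvents implies convergence of the gradient flows. We determine the optimal rate. If the resolvents differ by at most $\varepsilon$ on a ball, the classical argument shows that the flows differ by $O(\varepsilon^{1/2})$. We prove the bound $O(\varepsilon^{3/5})$ in every Hadamard space and $O(\varepsilon^{2/3})$ in every Hilbert space, with constants independent of the space and of the functions. Both exponents are optimal, already in dimension three.

## 1. Introduction

Let $(X,d)$ be a Hadamard space and let $\Gamma_0(X)$ be the set of proper convex lower semicontinuous functions on $X$. For $f\in\Gamma_0(X)$ and $\lambda>0$, put
$$f_\lambda(x)=\min_y\Big[f(y)+\frac{d^2(x,y)}{2\lambda}\Big].$$
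The minimizer is the resolvent $J^f_\lambda x$. We write $|\partial f|$ for the slope and $S^f_t$ for the gradient flow on $\overline{\operatorname{dom}}f$. All balls are closed.

### Known results

Bačák [3, Theorems 4.1 and 4.4] proved that Mosco convergence implies convergence of envelopes and resolvents, and that convergence of resolvents implies convergence of flows. This extends Hilbert space theorems of Attouch and of Brezis and Pazy. Bačák, Montag and Steidl [6] showed that pointwise convergence of all envelopes implies Mosco convergence. The most general result is due to Muratori and Savaré [10]. For $\Gamma$-convergent functionals that generate EVI flows on a complete metric space, they give necessary and sufficient conditions for the flows to converge.

These theorems are qualitative. In Hilbert spaces, Hölder stability estimates for maximal monotone operators go back to [2, 14]. An estimate in terms of a distance between the functionals appears in [8].

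The standard route to a rate, followed in [3] and [8], compares both flows with their implicit Euler schemes. Suppose that $T|\partial f|(x)\le\ell$, and that the resolvents with $\lambda\le T$ differ by at most $\varepsilon\le\ell$ on $\overline{\operatorname{dom}}f$. With the optimal Euler error bound of [1], this comparison gives
$$\sup_{t\le T}d(S^f_tx,S^g_tx)\le 9\,\varepsilon^{1/2}\ell^{1/2}\tag{1}$$
(see Section 2). To my knowledge, no exponent above $1/2$ was known for general convex functions, even in $\mathbb R^3$ with the resolvents compared on the whole space.

### New results

**Theorem 1.** Let $f,g\in\Gamma_0(X)$ and $x\in\overline{\operatorname{dom}}f\cap\overline{\operatorname{dom}}g$. Let $T>0$, $0<\alpha\le1$ and $0<\varepsilon\le\ell$. Assume that
$$d(x,J^f_sx)\le \ell\,(s/T)^\alpha\qquad\text{for }0<s\le T,\tag{2}$$
$$d(J^f_\lambda z,J^g_\lambda z)\le\varepsilon\qquad\text{for } z\in B(x,12\ell),\quad \tfrac{T}{32}(\varepsilon/\ell)^{1/\alpha}\le\lambda\le T.\tag{3}$$
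Then, with an absolute constant $C$,
$$\sup_{t\le T}d(S^f_tx,S^g_tx)\le \frac C\alpha\,\varepsilon^{3/5}\ell^{2/5}.$$
If $X$ is a Hilbert space, the right side can be replaced by $\frac C\alpha\,\varepsilon^{2/3}\ell^{1/3}$.

Condition (2) involves only $f$ and the initial point.

- For a point of finite slope, it holds with $\alpha=1$ and any $\ell\ge T|\partial f|(x)$.
- If $f(x)-\inf f\le E$, it holds with $\alpha=1/2$ and $\ell=\sqrt{2TE}$.

Condition (3) is uniform on a ball. If $X$ is locally compact and $f^n\to f$ in the sense of Mosco, then it holds for $g=f^n$ and large $n$ with some $\varepsilon_n\to0$. Indeed, the resolvents converge pointwise by [3] and are locally equicontinuous in $(\lambda,z)\in(0,\infty)\times X$.

**Theorem 2.** There is $c>0$ with the following property. For every $\varepsilon\in(0,1]$, and in each setting below, there are $f,g\in\Gamma_0(X)$ and $o\in X$ with $|\partial f|(o),|\partial g|(o)\le1$ such that
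$$\sup_{0<\lambda\le1}\ \sup_{z\in Z}\ d(J^f_\lambda z,J^g_\lambda z)\le\varepsilon,\qquad d(S^f_1o,S^g_1o)\ge c\,\varepsilon^\theta .$$

- (a) $X=Z=\mathbb R^3$ and $\theta=2/3$.
- (b) $X=Z$ is a suitable closed convex subset of $\mathbb R^3$, depending on $\varepsilon$, and $\theta=3/5$.
- (c) $X=\mathbb R^3$, $Z=\overline{\operatorname{dom}}f$ and $\theta=1/2$.

Thus both exponents in Theorem 1 are optimal. Part (c) shows that (1) cannot be improved if the resolvents are compared only on $\overline{\operatorname{dom}}f$.

The method also gives the converse of Bačák's first theorem. He asked in [5] whether convergence of resolvents, together with a normalization, implies Mosco convergence. Bërdëllima [7] obtained converses under additional hypotheses on slopes or directional derivatives. No such hypothesis is needed.

**Corollary 3.** Let $f^n,f\in\Gamma_0(X)$, fix $x_0\in X$, and put $c_n=f^n_1(x_0)-f_1(x_0)$. Then $J^{f^n}_\lambda x\to J^f_\lambda x$ for all $x\in X$ and $\lambda>0$ if and only if $f^n-c_n\to f$ in the sense of Mosco.

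The proof of the exponent $3/5$ starts from the observation that $f_\lambda-g_\lambda$ is $(\varepsilon/\lambda)$-Lipschitz. This bound is poor for the small values of $\lambda$ that approximate the flow well. However, $f_\lambda-g_\lambda$ is almost constant along the characteristics of the Hopf–Lax formula, and gradient curves follow these characteristics closely on average. This lets us double $\lambda$ repeatedly at a small cost.

## 2. Preliminaries

We use the following standard facts; see [4], [1, Theorems 2.4.15, 3.1.6 and 4.0.4] and [9, Theorem 3.5]. The metric is convex along pairs of geodesics, and Reshetnyak's inequality holds:
$$|d^2(a,p)-d^2(b,p)-d^2(a,q)+d^2(b,q)|\le2\,d(a,b)\,d(p,q).\tag{Q}$$

**(R1)** The map $J_\lambda=J^f_\lambda$ is nonexpansive, and
$$f_\lambda(x)+\frac{d^2(J_\lambda x,y)}{2\lambda}\le f(y)+\frac{d^2(x,y)}{2\lambda}.$$

**(R2)** We have $|\partial f|(J_\lambda x)\le d(x,J_\lambda x)/\lambda\le|\partial f|(x)$ and $f(x)-f_\lambda(x)\le\frac\lambda2|\partial f|^2(x)$.

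**(R3)** The envelope $f_\lambda$ is convex and locally Lipschitz, and $|\partial f_\lambda|(x)\le d(x,J_\lambda x)/\lambda$. Moreover $(f_\lambda)_s=f_{\lambda+s}$, and $J^{f_\lambda}_sx$ is the point of $[x,J^f_{\lambda+s}x]$ at fraction $s/(\lambda+s)$ from $x$.

The slope bound in (R3) follows by testing $f_\lambda(x)$ with $J_\lambda y$ and letting $y\to x$. The last two assertions follow by minimizing $d^2(x,m)/(2s)+d^2(m,y)/(2\lambda)$ over $m$.

**(S1)** The maps $S_t=S_t^f$ are nonexpansive. The curve $u_t=S_tx$ is the unique continuous curve starting at $x$ such that, for all $y\in X$, $t\ge0$ and $h>0$,
$$\tfrac12d^2(u_{t+h},y)-\tfrac12d^2(u_t,y)\le h\,[f(y)-f(u_{t+h})].$$

**(S2)** If $|\partial f|(x)<\infty$, then $\nu(t)=|\partial f|(u_t)$ is nonincreasing on $[0,\infty)$. The curve $u$ is Lipschitz with speed $\nu$ almost everywhere, and $f(u_s)-f(u_t)=\int_s^t\nu^2$.

**(S3)** For all $y$, we have $|\partial f|^2(S_tx)\le|\partial f|^2(y)+d^2(x,y)/t^2$.

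**(S4)** We have $d(S_tx,(J_{t/n})^nx)\le t|\partial f|(x)/(\sqrt2\,n)$.

To obtain (1), put $y=J^g_{t/n}x$. Both $d(x,y)$ and $\frac tn|\partial g|(y)$ are at most $\ell/n+\varepsilon$. The two Euler schemes from $x$ differ by at most $n\varepsilon$ after $n$ steps. Applying (S4) to $(f,x)$ and $(g,y)$ gives
$$d(S^f_tx,S^g_tx)\le4\ell/n+(n+3)\varepsilon.$$
Now take $n=\lceil\sqrt{\ell/\varepsilon}\,\rceil$.

For Lipschitz curves $u,v$, inequality (Q) shows that the mixed second difference of $d^2(u_s,v_t)$ with step $h$ is $O(h^2)$. Hence the upper right derivative of $d^2(u_t,v_t)$ is at most the sum of the two partial upper right derivatives. We will use this together with (S1).

For a flow $u$ with initial slope at most $L$, define
$$\delta^u_\tau(t)=\int_0^\tau\big(\nu^2(t)-\nu^2(t+s)\big)\,ds\ge0 .$$
Since $\nu$ is nonincreasing, $\int_0^\infty(\nu^2(t)-\nu^2(t+s))\,dt\le sL^2$. Therefore
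$$\int_0^\infty\delta^u_\tau(t)\,dt\le\tfrac12\tau^2L^2.\tag{4}$$
This telescoping idea comes from the optimal error estimates for the Euler scheme [11, 12, 13]. By (S2) and Cauchy–Schwarz, we also have
$$f_\tau(u_t)\le f(u_{t+\tau})+\frac{d^2(u_t,u_{t+\tau})}{2\tau}\le f(u_t)-\frac12\int_t^{t+\tau}\nu^2.\tag{5}$$

**Lemma 4.** Let $u_t=S^f_tx$ with $|\partial f|(x)\le L$, and write $f_0=f$.

1. For $\mu>0$ and $t\ge0$, we have $d(u_t,S^{f_\mu}_tx)\le\mu L/\sqrt2$.
2. For $\lambda>0$ and $0\le s\le\lambda$, we have $\int_0^\infty d^2(J^{f_s}_\lambda u_t,u_{t+\lambda})\,dt\le2\lambda^3L^2$.

*Proof.* 1. Put $U_t=S^{f_\mu}_tx$. Fix $t$ and let $j=J^f_\mu U_t$. By (Q) and (S1), the upper right derivative of $r\mapsto\frac12d^2(u_r,U_t)$ at $t$ is at most
$$f(j)-f(u_t)+\nu(t)\,d(U_t,j).$$
By (S1) for $f_\mu$, that of $r\mapsto\frac12d^2(u_t,U_r)$ is at most
$$f_\mu(u_t)-f(j)-\frac{d^2(U_t,j)}{2\mu}.$$
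By Young's inequality and (5), their sum is at most
$$f_\mu(u_t)-f(u_t)+\tfrac\mu2\nu^2(t)\le\tfrac12\delta^u_\mu(t).$$
Integrate and use (4).

2. Apply (R1) to $f_s$. Then use (5) twice, together with (R2):
$$\begin{aligned}
\frac{d^2(J^{f_s}_\lambda u_t,u_{t+\lambda})}{2\lambda}
&\le f_s(u_{t+\lambda})+\frac{d^2(u_t,u_{t+\lambda})}{2\lambda}-f_{s+\lambda}(u_t)\\
&\le-\frac12\int_t^{t+\lambda+s}\nu^2+\frac{\lambda+s}2\,\nu^2(t)=\tfrac12\delta^u_{\lambda+s}(t).
\end{aligned}$$
Integrate, and use (4) and $\lambda+s\le2\lambda$. ∎

## 3. The difference of two envelopes

For $f,g\in\Gamma_0(X)$, write
$$\varphi_\lambda=f_\lambda-g_\lambda,\qquad e_\lambda(z)=d(J^f_\lambda z,J^g_\lambda z).$$

**Lemma 5.** For $a,b\in X$ and $\lambda,s>0$,
$$|\varphi_\lambda(a)-\varphi_\lambda(b)|\le\frac{d(a,b)}\lambda\,\max_{[a,b]}e_\lambda,\tag{6}$$
$$\varphi_\lambda(J^{f_\lambda}_sa)\le\varphi_{\lambda+s}(a)\le\varphi_\lambda(J^{g_\lambda}_sa).\tag{7}$$

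*Proof.* Test $f_\lambda(b)$ with $p=J^f_\lambda a$, and test $g_\lambda(a)$ with $q=J^g_\lambda b$. By (Q),
$$\varphi_\lambda(b)-\varphi_\lambda(a)\le\frac{d^2(b,p)-d^2(a,p)+d^2(a,q)-d^2(b,q)}{2\lambda}\le\frac{d(a,b)}\lambda\big(e_\lambda(a)+d(a,b)\big).$$
Apply this on each of $n$ equal pieces of $[a,b]$, sum, and let $n\to\infty$. Exchanging $a$ and $b$ completes the proof of (6).

For $m=J^{f_\lambda}_sa$, (R3) gives
$$f_{\lambda+s}(a)=f_\lambda(m)+\frac{d^2(a,m)}{2s},\qquad g_{\lambda+s}(a)\le g_\lambda(m)+\frac{d^2(a,m)}{2s}.$$
Subtracting proves the first inequality in (7). The second follows by exchanging $f$ and $g$. ∎

*Proof of Corollary 3.* Constants do not affect resolvents, so the "if" part is [3, Theorem 4.1].

Conversely, take $g=f^n$ and write $\varphi^n_\lambda,e^n_\lambda$. The functions $e^n_\lambda$ are $2$-Lipschitz and tend to zero pointwise. If $a_n\to a$, then $[a_n,b]$ lies within distance $d(a_n,a)$ of the compact segment $[a,b]$. So (6) gives $\varphi^n_\lambda(a_n)-\varphi^n_\lambda(b)\to0$.

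By (R3), $J^{f^n_\lambda}_sa\to J^{f_\lambda}_sa$. Hence (7) gives $\varphi^n_{\lambda+s}(a)-\varphi^n_\lambda(b)\to0$ as well. It follows that $\varphi^n_\lambda(a)-\varphi^n_1(x_0)\to0$ for all $a$ and $\lambda$. This says that $(f^n-c_n)_\lambda\to f_\lambda$ pointwise for every $\lambda$. Mosco convergence follows from [6, Theorem 3.2]. ∎

## 4. The exponent 3/5

In this section and the next, we assume:

**(H)** $|\partial f|(x)\le L$, $|\partial g|(y)\le L$, $T>0$ and $0<\varepsilon\le\ell:=LT$. The set $\Omega$ is convex and contains $B(x,2\ell)\cup B(y,2\ell)$.

**Proposition 6.** Assume (H), and that $e_\lambda\le\varepsilon$ on $\Omega$ whenever $\frac T8(\varepsilon/\ell)^{3/5}\le\lambda\le T$. Then
$$d(S^f_tx,S^g_ty)\le d(x,y)+28\,\varepsilon^{3/5}\ell^{2/5}\qquad(0\le t\le T).$$

*Proof.* Choose the integer $N\ge1$ with $32^{N-1}\varepsilon\le\ell<32^N\varepsilon$. Put
$$\mu=8^{-N}T,\qquad\Lambda=2^N\mu=4^{-N}T,\qquad\rho=4^N\varepsilon\le4\varepsilon^{3/5}\ell^{2/5}.$$
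The hypothesis covers every $\lambda\in[\mu,\Lambda]$. For these $\lambda$, (6) shows that $\varphi_\lambda$ is $(\varepsilon/\lambda)$-Lipschitz on $\Omega$.

*Step 1: regularization.* Let $U_t=S^{f_\mu}_tx$ and $V_t=S^{g_\mu}_ty$. By (R2), (R3) and (S2), the slopes and speeds along these curves are at most $L$. In particular, both curves stay in $\Omega$ up to time $T$. Define
$$R=\max_{t\le T}d(U_t,V_t),\qquad\Delta_\lambda(t)=\varphi_\lambda(V_t)-\varphi_\lambda(U_t),\qquad M_\lambda=\max_{0\le s\le T}\int_0^s\Delta_\lambda\ge0.$$
Adding the inequalities (S1) for $U$ and $V$ gives $\frac{d}{dt}\frac12d^2(U_t,V_t)\le\Delta_\mu(t)$ almost everywhere. Thus
$$R^2\le d^2(x,y)+2M_\mu.\tag{8}$$
The Lipschitz bound gives
$$|\Delta_\lambda|\le\varepsilon R/\lambda\ \text{ on }[0,T],\qquad M_\Lambda\le T\varepsilon R/\Lambda=\rho R.\tag{9}$$

*Step 2: doubling the parameter.* Let $\mu\le\lambda\le\Lambda/2$ and $0\le t\le T-\lambda$. Put
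$$m_t=J^{f_\lambda}_\lambda U_t,\qquad m'_t=J^{g_\lambda}_\lambda U_t.$$
By (R3), these are the midpoints of $[U_t,J^f_{2\lambda}U_t]$ and $[U_t,J^g_{2\lambda}U_t]$. Hence $d(m_t,m'_t)\le\varepsilon/2$.

Since $f_\lambda=(f_\mu)_{\lambda-\mu}$, (R2) and (R3) give
$$d(U_t,m_t)\le\lambda|\partial f_\lambda|(U_t)\le\lambda|\partial f_\mu|(U_t)\le\lambda L.$$
So $m_t,m'_t\in B(x,2\ell)\subset\Omega$.

By (7), the number $\varphi_{2\lambda}(U_t)$ lies between $\varphi_\lambda(m_t)$ and $\varphi_\lambda(m_t')$. Therefore
$$|\varphi_{2\lambda}(U_t)-\varphi_\lambda(U_{t+\lambda})|\le\frac\varepsilon\lambda\Big(\frac\varepsilon2+d(m_t,U_{t+\lambda})\Big).$$
Apply Lemma 4(2) to $f_\mu$ with $s=\lambda-\mu$. By Cauchy–Schwarz,
$$\int_0^{T-\lambda}d(m_t,U_{t+\lambda})\,dt\le L\sqrt{2T\lambda^3}.$$
The same estimates hold for $V$, with $f$ and $g$ exchanged. Consequently,
$$\int_0^{T-\lambda}|\Delta_\lambda(t+\lambda)-\Delta_{2\lambda}(t)|\,dt\le\frac{T\varepsilon^2}\lambda+2\sqrt2\,\varepsilon L\sqrt{T\lambda}.$$
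By (9), the remaining initial interval contributes $\int_0^\lambda|\Delta_\lambda|\le\varepsilon R$. We obtain
$$M_\lambda\le M_{2\lambda}+\varepsilon R+\frac{T\varepsilon^2}\lambda+2\sqrt2\,\varepsilon L\sqrt{T\lambda}.\tag{10}$$

*Step 3: summation.* Sum (10) over $\lambda=2^k\mu$ for $0\le k<N$. Using (9) and $2\sqrt2/(\sqrt2-1)<7$, we get
$$M_\mu\le(\rho+N\varepsilon)R+\frac{2T\varepsilon^2}\mu+7\varepsilon L\sqrt{T\Lambda}.$$
Our choice of parameters gives
$$N\varepsilon\le\rho/4,\qquad \frac{2T\varepsilon^2}{\mu}=2\cdot8^N\varepsilon^2\le\rho^2,\qquad\varepsilon L\sqrt{T\Lambda}=2^{-N}\varepsilon\ell\le\rho^2.$$
So (8) yields $R^2\le d^2(x,y)+\frac52\rho R+16\rho^2$, and hence $R\le d(x,y)+\frac{11}2\rho$.

By Lemma 4(1), returning to the flows of $f$ and $g$ costs at most $\sqrt2\,\mu L\le\sqrt2\,\rho$. The total is at most $d(x,y)+7\rho$. ∎

## 5. The exponent 2/3

In a Hilbert space, a single resolvent parameter suffices.

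**Proposition 7.** Let $X$ be a Hilbert space. Assume (H) and $e_T\le\varepsilon$ on $\Omega$. Then
$$|S^f_tx-S^g_ty|\le|x-y|+17\,\varepsilon^{2/3}\ell^{1/3}\qquad(0\le t\le T).$$

*Proof.* Replace $f$ by $T\ell^{-2}f(\ell\,\cdot)$, and likewise $g$. We may then assume $T=L=1$ and $\varepsilon\le1$. Put $\tau=\varepsilon^{2/3}$ and $\varphi=\varphi_1$. By (6), $\varphi$ is $\varepsilon$-Lipschitz on $\Omega$.

Let $u,v$ be the two flows. For almost every $t$, we have $p_t:=-\dot u_t\in\partial f(u_t)$ and $q_t:=-\dot v_t\in\partial g(v_t)$, with $|p_t|,|q_t|\le1$. Put
$$w=u-v,\qquad R=\max_{[0,1]}|w|,\qquad W=\Big(\int_0^1|\dot w|^2\Big)^{1/2}.$$

*Step 1: regularity of the velocities* (compare [13]). The subgradient inequality $f(u_{t+\tau})-f(u_t)\ge\langle p_t,u_{t+\tau}-u_t\rangle$ reads
$$\int_t^{t+\tau}\langle p_t,p_r\rangle\,dr\ge\int_t^{t+\tau}|p_r|^2\,dr.$$
Expanding the square gives
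$$\int_t^{t+\tau}|p_r-p_t|^2\,dr\le\delta^u_\tau(t).\tag{11}$$
Let $\omega(s)=\|p_{\cdot+s}-p\|_{L^2(0,\infty)}$. By (4) and (11), $\int_0^\tau\omega^2\le\tau^2/2$. Averaging $\omega(\tau)\le\omega(s)+\omega(\tau-s)$ over $s\in[0,\tau]$ gives
$$\|p_{\cdot+\tau}-p\|_{L^2(0,\infty)}\le\sqrt{2\tau}.\tag{12}$$
The same statements hold for $q$.

*Step 2: a mixed subgradient inequality.* Let $p\in\partial f(a)$ and $q\in\partial g(b)$, with $a+p,\,b+q\in\Omega$. Then $J^g_1(b+q)=b$, so $J^f_1(b+q)=b+h$ with $|h|\le\varepsilon$. Therefore
$$\begin{aligned}\varphi(b+q)&=f(b+h)+\tfrac12|q-h|^2-g(b)-\tfrac12|q|^2\\&\ge f(a)-g(b)+\langle p,b-a\rangle+\langle p-q,h\rangle.\end{aligned}$$
This and the symmetric argument give
$$f(a)-g(b)+\langle p,b-a\rangle\le\varphi(b+q)+\varepsilon|p-q|,\tag{13}$$
$$g(b)-f(a)+\langle q,a-b\rangle\le-\varphi(a+p)+\varepsilon|p-q|.\tag{14}$$
For $t\le1$, the points $u_t+p_t$ and $v_t+q_t$ lie in $\Omega$. Adding (13) and (14) at equal times gives $\langle\dot w,w\rangle\le\varepsilon|w|+3\varepsilon|\dot w|$. Thus
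$$R^2\le|w_0|^2+2\varepsilon R+6\varepsilon W.\tag{15}$$

*Step 3: the velocities are close.* Let $t\le1-\tau$. Add (13) with $(a,b)=(u_t,v_{t+\tau})$ to (14) with $(a,b)=(u_{t+\tau},v_t)$. We get
$$\langle\dot w_t,w_t\rangle+I_t\le\varepsilon B_t,$$
where
$$B_t=|w_{t+\tau}|+|\dot w_{t+\tau}|+|p_t-q_{t+\tau}|+|q_t-p_{t+\tau}|$$
and, with $\delta=\delta^u_\tau+\delta^v_\tau$,
$$\begin{aligned}I_t&=\int_t^{t+\tau}\big(|p_r|^2+|q_r|^2-\langle p_t,q_r\rangle-\langle q_t,p_r\rangle\big)\,dr\\&=\frac12\int_t^{t+\tau}\big(|q_r-p_t|^2+|p_r-q_t|^2\big)\,dr-\frac12\delta(t).\end{aligned}$$
Applying the triangle inequality to $q_t-p_t$, once through $q_r$ and once through $p_r$, gives
$$|\dot w_t|^2\le|q_r-p_t|^2+|p_r-q_t|^2+|q_r-q_t|^2+|p_r-p_t|^2.$$
Integrate in $r$ and use (11):
$$\tau|\dot w_t|^2\le2I_t+2\delta(t)\le2\delta(t)-2\langle\dot w_t,w_t\rangle+2\varepsilon B_t.$$

Now integrate over $[0,1-\tau]$. By (4), $\int\delta\le\tau^2$. By (12), $\int B_t\,dt\le R+3W+3\sqrt\tau$. On the remaining interval, $\int_{1-\tau}^1|\dot w|^2\le4\tau$. Hence
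$$\tau W^2\le6\tau^2+R^2+2\varepsilon(R+3W+3\sqrt\tau).$$
Since $\varepsilon=\tau^{3/2}\le\tau$, we have $2\varepsilon R\le\tau^2+R^2$ and $6\varepsilon W\le\frac12\tau W^2+18\tau^2$. It follows that $\tau W^2\le62\tau^2+4R^2$, so
$$\varepsilon W=\tau\sqrt{\tau W^2}\le\tau(8\tau+2R).$$
Inserting this in (15) gives $R^2\le|w_0|^2+14\tau R+48\tau^2$. Therefore $R\le|w_0|+17\tau$. ∎

The gradient structure is essential in Proposition 7. On $\mathbb C$, consider the maximal monotone operators $z\mapsto inz$ and $z\mapsto i(n+1)z$. Their resolvents at $\lambda=1$ differ by $O(n^{-2})$ on bounded sets. Their flows from $1/n$ have speed at most $2$, and differ at time $1$ by $|e^{-i}-1|/n$. So for general monotone operators no exponent above $1/2$ is possible.

## 6. Proof of Theorem 1

Let $\theta=3/5$ in general and $\theta=2/3$ in the Hilbert case. Write $u_t=S^f_tx$ and $v_t=S^g_tx$. Comparing with the flow from $J^f_sx$, and using (R2) and (S1)–(S3), we obtain
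$$\max_{t\le s}d(x,u_t)\le3\,d(x,J^f_sx),\qquad s|\partial f|(u_s)\le\sqrt2\,d(x,J^f_sx).\tag{16}$$
The same holds for $g$ and $v$.

Put $s_k=2^{-k}T$ and $\rho_k=2^{-k\alpha}\ell$. Let $K\ge0$ be the least integer with $\rho_K\le\varepsilon$. Then $s_K\ge\frac T2(\varepsilon/\ell)^{1/\alpha}$. So for $k\le K$, (2) and (3) give
$$d(x,J^f_{s_k}x)\le\rho_k,\qquad d(x,J^g_{s_k}x)\le\rho_k+\varepsilon.$$
In particular, (16) gives $d(u_t,v_t)\le9\varepsilon$ for $t\le s_K$.

Let $1\le k\le K$, so that $\varepsilon<\rho_{k-1}$. By (16), the points $u_{s_k},v_{s_k}$ lie in $B(x,6\ell)$, and their slopes are at most $3\rho_{k-1}/s_k$. Thus (H) holds for these two points, with $(s_k,3\rho_{k-1})$ in place of $(T,\ell)$ and with $\Omega=B(x,12\ell)$. The resolvent parameters required by Propositions 6 and 7 are covered by (3), because
$$\frac{s_k}8\Big(\frac{\varepsilon}{3\rho_{k-1}}\Big)^{3/5}\ge\frac T{32}\Big(\frac{\rho_{k-1}}\ell\Big)^{1/\alpha}\Big(\frac\varepsilon{\rho_{k-1}}\Big)^{3/5}\ge\frac T{32}\Big(\frac\varepsilon\ell\Big)^{1/\alpha}.$$

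Apply the relevant proposition on each interval $[s_k,s_{k-1}]$, which has length $s_k$. Summing gives
$$\sup_{t\le T}d(u_t,v_t)\le9\varepsilon+28\,\varepsilon^\theta\sum_{k=1}^K(3\rho_{k-1})^{1-\theta}\le\frac C\alpha\,\varepsilon^\theta\ell^{1-\theta}.\qquad∎$$

## 7. Proof of Theorem 2

In each example, a small nonsmooth term confines the flow to a corrugated surface. The surface combines two oscillations. Neither produces a sideways drift alone, but together they do.

### The functions

Use coordinates $(x,y,z)$ on $\mathbb R^3$. Put $o=(0,0,1)$ and $Q=\frac12(y^2+z^2)$. Let $\sigma=1/(2\pi n)$, where $n\ge1$ is an integer. Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi(s)=s$ for $|s|\le1$. For $A,B\ge0$ and $b>0$, define
$$h_{A,B}(y,z)=A\sin\frac z\sigma+B\sigma\chi\Big(\frac y\sigma\Big)\cos\frac z\sigma,\qquad F_h=Q+b\,|x-h(y,z)|.$$

There is a constant $C_0$, depending only on $\chi$, such that
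$$\|\nabla^2h_{A,B}\|\le C_0(A\sigma^{-2}+B\sigma^{-1}),\qquad\operatorname{Lip}h_{0,B}\le C_0B.$$
Put $\kappa=\min\{1/10,\,1/(2C_0)\}$ and $h_1=h_{A,B}$, with the following parameters.

| Case | $b$ | $A$ | $B$ | $h_0$ | $r:=AB/\sigma$ |
|---|---|---|---|---|---|
| (a) | $\sigma$ | $\kappa\sigma^3$ | $\kappa$ | $h_{0,B}$ | $\kappa^2\sigma^2$ |
| (b) | $\sigma^{1/2}$ | $\kappa\sigma^{3/2}$ | $\kappa\sigma$ | $h_{A,0}$ | $\kappa^2\sigma^{3/2}$ |
| (c) | $\sigma^{1/2}$ | $\kappa\sigma^{3/2}$ | $\kappa\sigma^{1/2}$ | $h_{A,0}$ | $\kappa^2\sigma$ |

In every case $b\|\nabla^2h_i\|\le1$ for $i=0,1$. Hence $Q+m(x-h_i)$ is convex whenever $|m|\le b$. The function $F_{h_i}$ is the maximum of these functions for $m=\pm b$, so it is convex too. Since $F_{h_i}\ge Q$ with equality at $o$, its slope at $o$ is at most $1$.

Put $w=\sigma^{3/2}$. We take $f=F_{h_0}$ and $g=F_{h_1}$, with the following domains.

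- In (a), both functions are defined on $X=\mathbb R^3$.
- In (b), both are restricted to $X=[-w,w]^2\times\mathbb R$.
- In (c), $X=\mathbb R^3$, and we set $f=+\infty$ outside $P=[-w,w]\times\{0\}\times\mathbb R$.

### The flows

Consider first the function without cutoff, $h=A\sin(z/\sigma)+By\cos(z/\sigma)$. The gradient curve of $Q$ on the surface $\{x=h\}$, starting at $o$, solves
$$(\dot x,\dot y,\dot z)=-(0,y,z)-m\,(1,-h_y,-h_z),\qquad m=\frac{yh_y+zh_z}{1+|\nabla h|^2}.\tag{17}$$
Along this curve $Q$ is nonincreasing. So $y^2+z^2\le1$, the speed is at most $1$, and the solution exists for all $t\ge0$.

Put $k=h_y=B\cos(z/\sigma)$ and $s=y\sqrt{1+k^2}$. Equation (17) gives $k\dot x+\dot y=-y$. Substituting $x=ky+A\sin(z/\sigma)$, we obtain
$$\dot s=-\frac s{1+k^2}+\frac{r\cos^2(z/\sigma)}{\sqrt{1+k^2}}\,(-\dot z),\qquad s(0)=0.\tag{18}$$
Since $|\dot z|\le1$, it follows that on $[0,1]$
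$$|y|\le|s|\le r\le\sigma,\qquad|x|\le A+Br,\qquad\max\{|m|,|h_z|\}\le\frac{A+2Br}\sigma\le3\kappa b.$$
The last inequality is read off from the table.

The cutoff is therefore inactive along the curve, and $|m|\le b$. So (17) says that the velocity belongs to $-\partial F_{h_1}$. In case (b), the curve also stays in $X$. By the uniqueness in (S1), it equals $S^g_to$ for $t\le1$.

We have $|\dot z+z|=|mh_z|\le9\kappa^2\le1/10$. Thus $z\ge3/10$ and $\dot z<0$ on $[0,1]$, and $z(1)<1/2$. Solving the linear equation (18) and using $|k|\le1$ gives
$$y(1)\ge\frac r{2e}\int_{1/2}^1\cos^2(2\pi nz)\,dz=\frac r{8e}.$$

The same identification of the flow applies to $h_0$, for which one of $A,B$ is replaced by zero. Then (18) gives $y\equiv0$. The curve stays in $X$ in case (b), and in $P$ in case (c), so it equals $S^f_to$. In all three cases,
$$|S^f_1o-S^g_1o|\ge\frac r{8e}.\tag{19}$$

### The resolvents

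Let $D=[-w,w]\times\mathbb R$ in case (b), and $D=\mathbb R^2$ otherwise. Fix $\zeta\in Z$ and $0<\lambda\le1$. Let $\xi_i=(x_i,y_i,z_i)$ minimize
$$F_{h_i}+\frac{|\cdot-\zeta|^2}{2\lambda}$$
over $\mathbb R\times D$. Then $x_i$ lies between $h_i(y_i,z_i)$ and the first coordinate $\zeta_x$ of $\zeta$.

In case (b), $|h_i|\le w$ on $D$, so $\xi_0,\xi_1\in X$. In case (c), $h_0$ is independent of $y$ and $|h_0|\le w$, so $\xi_0\in P$. Hence $\xi_0=J^f_\lambda\zeta$ and $\xi_1=J^g_\lambda\zeta$ in every case.

Put $\psi_i=x-h_i$ and $\eta=h_1-h_0$, viewed as functions on $\mathbb R^3$. By the optimality condition, there is $m_i\in b\,\partial|\cdot|(\psi_i(\xi_i))$ such that $\xi_i$ minimizes
$$Q+m_i\psi_i+\frac{|\cdot-\zeta|^2}{2\lambda}$$
over $\mathbb R\times D$. Differentiating in $x$ gives $\lambda m_i=\zeta_x-x_i$. In particular, $\lambda|m_0-m_1|\le|\xi_0-\xi_1|$.

Both of these functions have Hessian at least $\lambda^{-1}I$. Comparing their values at $\xi_0$ and $\xi_1$ gives
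$$\begin{aligned}\frac{|\xi_0-\xi_1|^2}\lambda&\le m_0\big(\psi_0(\xi_1)-\psi_0(\xi_0)\big)+m_1\big(\psi_1(\xi_0)-\psi_1(\xi_1)\big)\\&=-(m_0-m_1)\big(\psi_0(\xi_0)-\psi_1(\xi_1)\big)+(m_0-m_1)\eta(\xi_0)+m_0\big(\eta(\xi_1)-\eta(\xi_0)\big).\end{aligned}$$
The first term in the last line is nonpositive, because $\partial|\cdot|$ is monotone. Therefore
$$|\xi_0-\xi_1|\le|\eta(\xi_0)|+\lambda|m_0|\operatorname{Lip}(\eta|_D).\tag{20}$$

We always have $\lambda|m_0|\le b$. In cases (b) and (c), we also have $\lambda|m_0|=|\zeta_x-x_0|\le2w$. This gives the following bounds.

- In (a), $\eta=A\sin(z/\sigma)$. The right side of (20) is at most $A+bA/\sigma\le\sigma^3$.
- In (b), $\eta=By\cos(z/\sigma)$ on $D$, so $|\eta|\le Bw$ and $\operatorname{Lip}(\eta|_D)\le2B$. The right side is at most $5Bw\le\sigma^{5/2}$.
- In (c), $\eta(\xi_0)=0$ because $y_0=0$. The right side is at most $2C_0Bw\le\sigma^2$.

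So the resolvents differ by at most $\sigma^\beta$, where $\beta=3,\ 5/2,\ 2$ respectively. In each case $r=\kappa^2(\sigma^\beta)^\theta$. Given $\varepsilon\in(0,1]$, choose the least $n$ with $\sigma^\beta\le\varepsilon$. Then $\sigma^\beta\ge(2\pi)^{-3}\varepsilon$, and (19) proves Theorem 2. ∎

**Remark (a fixed limit function).** The rates in Theorem 1 remain optimal when the space, $f$ and the initial point are fixed and only $g$ varies. Let $\omega$ be any positive function with $\omega(0+)=0$. Take examples $(X_j,f^{(j)},g^{(j)})$, all of type (a) or all of type (b), with resolvent errors at most $\gamma_j$. Define
$$X=\{\xi\in\ell^2(\mathbb N;\mathbb R^3):2^j\xi_j\in X_j\text{ for all }j\},\qquad f(\xi)=\sum_{j\ge1}4^{-j}f^{(j)}(2^j\xi_j).$$
The point $(2^{-j}o)_j$ has slope at most $1$.

Let $g^j$ be obtained from $f$ by replacing $f^{(j)}$ with $g^{(j)}$. All summands are nonnegative and vanish at the origin, so resolvents and flows act coordinatewise. The resolvents of $f$ and $g^j$ differ by at most $\varepsilon_j=2^{-j}\gamma_j$, while their flows differ at time $1$ by at least $c\,2^{-j}\varepsilon_j^\theta$. If $\gamma_j\to0$ fast enough, this exceeds $\omega(\varepsilon_j)\,\varepsilon_j^\theta$.
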